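\documentclass[reqno,10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The query complexity of Shift Finding]{A sharp entropy inequality and the query complexity of Shift Finding.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Shift Finding problem a known binary string, preceded by zeros and followed by ones, is translated by an unknown amount $s\in\{0,\dots,n\}$, and $s$ has to be recovered by reading few symbols. Braverman, Krauthgamer, Krishnan and Sapir gave algorithms that read polynomially many symbols and asked whether polylogarithmically many are enough. We determine the classical query complexity up to powers of $\log\log n$, and the quantum one up to a constant. The shift can be found with $O(\log n\log\log n)$ randomized queries, with $O(\log n(\log\log n)^2)$ deterministic queries, and with $O(\log n)$ quantum queries, while $\Omega(\log n)$ are needed in each model. These bounds come from a sharp inequality: whatever the law of the shift, some symbol carries a fraction $\Omega(1/\log n)$ of its entropy. The inequality also shows that pseudo-deterministic approximate counting needs $\Omega(\log n)$ space even with quantum memory.
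\end{abstract}

\maketitle

\section{Introduction.}

The recovery of a hidden translation has been studied in several forms, for instance for random strings under noise \cite{ahik} and for Boolean functions on the hypercube \cite{ckor}. The simplest form is ordered search, where the string consists of zeros followed by ones and binary search locates the jump. For a general string there is nothing comparable. If the string has a single one, then finding the translation is as hard as unstructured search.

In \cite{bkks}, V. Braverman, R. Krauthgamer, A. Krishnan and S. Sapir introduced a problem that lies between these two cases, and called it Shift Finding. An arbitrary known word $P$ is placed between a long block of zeros and a long block of ones. The whole string is translated by an unknown $s\in\{0,\dots,n\}$, and we may read any symbol of the result. Binary search still finds a zero next to a one. This may say little about $s$, since $P$ can contain many such pairs.

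When $P$ has length $O(n)$, it is proved in \cite{bkks} that $O(\sqrt n)$ queries suffice. An improvement to $O(n^{1/3}\log n)$, following an observation of P. Kiss, is announced there. The authors leave open whether polylogarithmically many queries suffice. Their motivation was the space needed to count approximately in a stream by an algorithm that is pseudo-deterministic, meaning that it gives a canonical answer with good probability \cite{ggmw}. For classical memory that question was settled by O. Grossman, M. Gupta and M. Sellke \cite{ggs}, through an analysis of Markov chains which does not involve Shift Finding.

Our aim is to answer the question of \cite{bkks} and to find the right power of the logarithm. We show that an arbitrary word $P$, of any length, makes the problem harder than ordered search by at most a factor $O(\log\log n)$ for randomized algorithms, and by at most a constant factor for quantum algorithms. See Theorem \ref{main}.

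Let us describe the argument. Suppose that the shift is random and that the answer to every query is very predictable. Consider the random walk whose steps are independent copies of the shift. For a long time the symbol under the walk remains predictable, from every starting point. The predicted symbols form a new string, which again goes from zeros to ones. Any procedure that identifies a translate of the new string can then be used to extract information about a single step from the endpoint of the walk. But the endpoint has entropy $O(\log n)$, and all the steps have to share it. This limits the length of the walk, and hence how predictable the answers can be.

In Section \ref{sec:main} we define the problem formally and state the results. At the end of that section we explain how the proofs are arranged.

\section{Shift Finding and the main results.}\label{sec:main}

Logarithms are in base $2$. We write $H$ for Shannon entropy, $I$ for mutual information, and $h(q)=-q\log q-(1-q)\log(1-q)$.

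A function $f:\Z\to\{0,1\}$ is called a \emph{front} if $f(x)=0$ for all sufficiently negative $x$ and $f(x)=1$ for all sufficiently large $x$. In Shift Finding a front $f$ and an integer $n$ are known, and a shift $s\in\{0,\dots,n\}$ is hidden. A query at $x\in\Z$ returns $f(x+s)$. Only finitely many queries have an answer that depends on $s$, and a quantum algorithm has the usual oracle access to the string of these answers. The problem in \cite{bkks} is obtained by extending $0^nP1^n$ with zeros to the left and ones to the right.

\begin{theorem}\label{main}
For every front $f$ and every $n\ge4$, the hidden shift can be found by
\begin{enumerate}
\item[(i)] a randomized algorithm that never errs and, for every $s$, makes $O(\log n\log\log n)$ queries in expectation;
\item[(ii)] a deterministic algorithm that makes $O(\log n(\log\log n)^2)$ queries;
\item[(iii)] a quantum algorithm that makes $O(\log n)$ queries and errs with probability at most $1/3$.
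\end{enumerate}
The implied constants are absolute. In particular they do not depend on the length of the interval in which $f$ passes from $0$ to $1$.
\end{theorem}

\begin{remark}
A classical query returns one bit, so $\Omega(\log n)$ classical queries are needed for every front. For the step function, $\Omega(\log n)$ quantum queries are needed, by the lower bound for ordered search \cite{ambainis,hns}. Thus the quantum query complexity of Shift Finding is $\Theta(\log n)$, and the classical ones are $(\log n)^{1+o(1)}$. We do not know whether the factors $\log\log n$ in (i) and (ii) can be removed.
\end{remark}

Theorem \ref{main} is a consequence of the following inequality. Throughout the paper $C_0=7680$. We have not tried to optimize this constant.

\begin{theorem}\label{entropy}
Let $f$ be a front, let $n\ge2$, and let $S$ be any random variable with values in $\{0,\dots,n\}$. Then
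$$
\max_{x\in\Z}H\big(f(x+S)\big)\ \ge\ \frac{H(S)}{C_0\log n}\,.
$$
\end{theorem}

The factor $\log n$ is optimal, because the left hand side is at most $1$ and $H(S)$ can equal $\log(n+1)$.

Our last result is about counting. A \emph{counter with $b$ qubits} consists of an initial state on $b$ qubits, a fixed quantum channel that is applied once for each item of a stream, and a final measurement with outcome $0$ or $1$. Randomized algorithms with $b$ bits of memory are a special case. For integers $M>n$, the counter \emph{separates $n$ from $M$ pseudo-deterministically} if there is $F:\{0,\dots,M+n\}\to\{0,1\}$ such that
\begin{enumerate}
\item[(a)] $F(t)=0$ for $t\le n$ and $F(t)=1$ for $t\ge M$;
\item[(b)] for every $0\le t\le M+n$, the outcome after $t$ items is $F(t)$ with probability at least $2/3$.
\end{enumerate}

\begin{theorem}\label{counting}
There is an absolute constant $c>0$ such that, for all $M>n\ge2$, a counter that separates $n$ from $M$ pseudo-deterministically has at least $c\log n$ qubits.
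\end{theorem}

For classical memory this is the theorem of \cite{ggs}, with a different proof. As far as we know, the quantum case is new.

The rest of the paper is divided as follows. In Section \ref{sec:walk} we introduce the random walk and bound from above the information that its endpoint has about one step. In Section \ref{sec:decode} we bound the same quantity from below in terms of a decision tree. The two bounds are combined in Section \ref{sec:entropy} to prove Theorem \ref{entropy}. Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{sec:classical}, part (iii) in Section \ref{sec:quantum}, and Theorem \ref{counting} in Section \ref{sec:counting}. Some elementary estimates are left to the appendix.

\section{The random walk.}\label{sec:walk}

Fix $n\ge2$. For a front $f$ and a random variable $S$ with values in $\{0,\dots,n\}$, define the \emph{split}
$$
p(f,S):=\max_{x\in\Z}\ \min\big\{\pr[f(x+S)=0],\ \pr[f(x+S)=1]\big\}\in[0,1/2].
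$$
The left hand side in Theorem \ref{entropy} is $h(p(f,S))$. We start with two crude bounds. They use the position of the first one of $f$, as does the verification procedure of \cite{bkks}.

\begin{lemma}\label{crude}
Put $p=p(f,S)$ and let $s_0$ be a most likely value of $S$. Then
\begin{enumerate}
\item[(i)] $H(S)\le n\,h(p)$;
\item[(ii)] $\pr[S\ne s_0]\le np$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\min\{x:f(x)=1\}$. For $1\le t\le n$, the query $a-t$ returns $1$ if $S=t$ and $0$ if $S<t$. So $S$ is the largest $t$ for which this query returns $1$, and $S=0$ if there is no such $t$. Hence $S$ is a function of $n$ bits, each of entropy at most $h(p)$. This gives (i).

For $s\ne s_0$, one of these queries has different answers for $s$ and $s_0$. Both of its answers then have probability at least $\pr[S=s]$, so $\pr[S=s]\le p$. Summing over $s$ we get (ii).
\end{proof}

The main result of this section says that a small split produces a noise which hides the shift well and yet hardly disturbs any single query.

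\begin{proposition}\label{noise}
Suppose that $p=p(f,S)>0$. Then there are a front $g$ and a bounded integer random variable $Z$, independent of $S$, such that
\begin{enumerate}
\item[(i)] $\pr[f(x+Z)\ne g(x)]\le1/4$ for every $x\in\Z$;
\item[(ii)] $I(S;S+Z)\le40\,p\log n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $j=\lfloor1/(8p)\rfloor$ and $S_0=S$. Take $S_1,\dots,S_j$ so that $S_0,\dots,S_j$ are i.i.d., and define $Z=S_1+\dots+S_j$, with $Z=0$ if $j=0$. Let $g(x)$ be a most likely value of $f(x+Z)$. Since $Z$ is bounded, $g$ is a front.

Let us prove (i). By the Efron--Stein inequality \cite{es}, the variance of a function of independent variables is at most the sum over $i$ of its expected variance in the $i$-th variable, the others being fixed. When all the steps but one are fixed, $f(x+Z)$ has the law of $f(y+S)$ for some $y\in\Z$, and this has variance at most $p$. Hence
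$$
\var\big(f(x+Z)\big)\le jp\le1/8 .
$$
If $\epsilon=\pr[f(x+Z)\ne g(x)]$, then $\epsilon\le1/2$ and the variance equals $\epsilon(1-\epsilon)\ge\epsilon/2$. So $\epsilon\le1/4$.

To prove (ii), put $Y=S_0+\dots+S_j=S+Z$. We use an inequality that is familiar from the entropy theory of random walks \cite{kv}. By symmetry, independence of the steps and the chain rule,
\begin{equation}\label{share}
(j+1)\,I(S;Y)=\sum_{i=0}^jI(S_i;Y)\le\sum_{i=0}^jI(S_i;Y\mid S_0,\dots,S_{i-1})\le H(Y).
\end{equation}
Take $s_0$ as in Lemma \ref{crude}. Since $(j+1)p\le1/8+1/2<1$, part (ii) of that lemma gives
$$
\esp\big|Y-(j+1)s_0\big|\le(j+1)\,n\,\pr[S\ne s_0]\le n^2 .
$$
By Lemma \ref{tech}(iii), $H(Y)\le\log\big(2e(n^2+1)\big)\le5\log n$. As $j+1>1/(8p)$, (ii) follows from \eqref{share}.
\end{proof}

\section{Decoding one step.}\label{sec:decode}

Consider a finite decision tree that queries the translate of a front $g$ by the random shift $S$. Each internal node $v$ has a query $x_v$ and two children, one for each value of $g(x_v+S)$. Let $E_v$ be the event that $v$ is reached, and put $\pi_v=\pr[E_v]$. We only consider trees in which $\pi_v>0$ for all nodes. For an internal node $v$, let $q_v\in(0,1/2]$ be the conditional probability, given $E_v$, of the less likely answer. We call this answer \emph{rare}, breaking ties arbitrarily.

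Let $L$ be the leaf that is reached, which is a function of $S$. By the chain rule,
\begin{equation}\label{treeentropy}
H(S)-H(S\mid L)=H(L)=\sum_v\pi_v\,h(q_v),
\end{equation}
where, here and below, the sum is over the internal nodes. The next proposition shows that each rare answer leaves a constant amount of information in $S+Z$.

\begin{proposition}\label{decode}
Let $f$ and $g$ be fronts. Let $Z$ be a bounded integer random variable, independent of $S$, such that $\pr[f(x+Z)\ne g(x)]\le1/4$ for all $x$. Then for every decision tree as above,
$$
I(S;S+Z)\ \ge\ \frac16\sum_v\pi_v\,q_v .
$$
\end{proposition}

\begin{proof}
Put $Y=S+Z$ and, for each internal node,
$$
A_v=g(x_v+S),\qquad B_v=f(x_v+Y).
$$
The leaf $L$ is a function of $S$, and $B_v$ is a function of $Y$. So the chain rule along the tree gives
$$
I(S;Y)\ge I(L;Y)=\sum_v\pi_v\,I(A_v;Y\mid E_v)\ge\sum_v\pi_v\,I(A_v;B_v\mid E_v),
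$$
where the conditioning is on the event $E_v$. Applying the hypothesis at the point $x_v+s$, we have
$$
\pr[B_v\ne A_v\mid S=s]\le1/4
$$
for each possible value $s$. Both $E_v$ and $A_v$ are determined by $S$. Hence the same bound holds given $E_v$ and either value of $A_v$. By Lemma \ref{tech}(iv), $I(A_v;B_v\mid E_v)\ge q_v/6$.
\end{proof}

\section{The entropy inequality.}\label{sec:entropy}

To compare \eqref{treeentropy} with Proposition \ref{decode} we need a tree for $g$ whose nodes are not much more unbalanced than the best query for $f$. We know nothing about $g$ except that it is a front. For this reason we start from a pair $(f,S)$ that is nearly the worst possible.

\begin{proof}[Proof of Theorem \ref{entropy}]
Define
$$
\kappa:=\inf\frac{h(p(f,S))}{H(S)},
$$
where the infimum is over all fronts $f$ and all laws of $S$ on $\{0,\dots,n\}$ with $H(S)>0$. By Lemma \ref{crude}(i), $\kappa\ge1/n>0$. We have to show that $\kappa\ge1/(C_0\log n)$.

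Fix a pair $(f,S)$ with $H(S)>0$ such that $p=p(f,S)$ satisfies
\begin{equation}\label{extremal}
h(p)\le2\kappa H(S).
\end{equation}
Then $p>0$, and we take $g$ and $Z$ from Proposition \ref{noise}. Put $q_*=p/32$. By Lemma \ref{tech}(ii),
\begin{equation}\label{threshold}
\frac{h(q_*)}{q_*}\le\frac{8h(p)}p\,,\qquad\text{that is,}\qquad h(q_*)\le\frac{h(p)}4 .
\end{equation}

Now we grow a decision tree for $g$. At a node $v$, let $S^v$ have the law of $S$ given $E_v$. If $p(g,S^v)\le q_*$, then $v$ is a leaf. Otherwise we make a query that attains the maximum in the definition of $p(g,S^v)$, so that $q_v>q_*$. The support of $S^v$ shrinks at each query, so the tree is finite.

Let $v$ be a leaf. Since $g$ is a front, the definition of $\kappa$ applies to $(g,S^v)$. Together with \eqref{threshold} and \eqref{extremal} it gives
$$
\kappa H(S^v)\le h\big(p(g,S^v)\big)\le h(q_*)\le\frac{h(p)}4\le\frac{\kappa H(S)}2 .
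$$
Thus $H(S\mid L)\le H(S)/2$, and by \eqref{treeentropy}
\begin{equation}\label{half}
\sum_v\pi_v\,h(q_v)\ge\frac{H(S)}2 .
\end{equation}

At an internal node $q_v>q_*$. Since $h(q)/q$ is decreasing, \eqref{threshold} gives $h(q_v)\le8q_vh(p)/p$. Using \eqref{half}, Proposition \ref{decode} and Proposition \ref{noise}(ii), we obtain
$$
\frac{H(S)}2\le\frac{8h(p)}p\sum_v\pi_vq_v\le\frac{48\,h(p)}p\,I(S;S+Z)\le1920\,h(p)\log n .
$$
By \eqref{extremal} the last expression is at most $3840\,\kappa H(S)\log n$. Hence $\kappa\ge1/(7680\log n)$.
\end{proof}

\section{Classical algorithms.}\label{sec:classical}

All our algorithms are built on generalized binary search, see for instance \cite{dasgupta}. Given $f$ and $n$, the \emph{greedy tree} is defined as follows. Each node $v$ has a set $\mathcal A_v$ of candidates, and the root has $\{0,\dots,n\}$. If $|\mathcal A_v|=1$, then $v$ is a leaf. Otherwise $x_v$ is a query that divides $\mathcal A_v$ as evenly as possible, and the two parts are the sets of the children. Let $q_v$ be the proportion of $\mathcal A_v$ in the smaller part, and put $K=C_0\log n$. Theorem \ref{entropy}, applied to the uniform law on $\mathcal A_v$, gives
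\begin{equation}\label{greedy}
h(q_v)\ge\frac{\log|\mathcal A_v|}K
\end{equation}
at every internal node. In particular $q_v>0$, so the tree is finite and identifies the shift.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose first that the shift is uniform on $\{0,\dots,n\}$. Let $\tau$ be the number of queries made by the greedy tree. Let $U_t$ be the logarithm of the number of candidates after $t$ queries, with $U_t=0$ for $t\ge\tau$. Given that $v$ is reached, the shift is uniform on $\mathcal A_v$, so the query at $v$ decreases this logarithm by $h(q_v)$ on average. By \eqref{greedy},
$$
\esp[U_t]\le(1-1/K)^t\log(n+1).
$$
On $\{\tau>t\}$ we have $U_t\ge1$. Taking $t_0=\lceil K\ln\log(n+1)\rceil$, we get $\pr[\tau>t_0+t]\le(1-1/K)^t$ for all $t\ge0$. Hence
\begin{equation}\label{average}
\esp[\tau]\le t_0+K=O(\log n\log\log n).
\end{equation}

Now let $s\in\{0,\dots,n\}$ be arbitrary. Choose $R$ uniformly in $\{0,\dots,n\}$. A query at $x+R$ returns $f(x+(s+R))$, so we can run the greedy tree for the range $\{0,\dots,2n\}$ on the shift $s+R$. It finds $s+R$, and therefore $s$. The law of $s+R$ is at most twice the uniform law on $\{0,\dots,2n\}$. So the expected number of queries is at most twice the bound \eqref{average} with $2n$ in place of $n$.
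\end{proof}

For the remaining bounds we have to control every path of the tree. Say that an internal node $v$ has \emph{level} $i$ if
$$
K2^{-i-1}<\log|\mathcal A_v|\le K2^{-i}.
$$
Since $1\le\log|\mathcal A_v|\le\log(n+1)\le2^{-12}K$, all levels satisfy $12\le i\le\log K$. If the path of the shift $s$ goes from $v$ to its child $v'$, define
$$
D_v(s)=\log|\mathcal A_v|-\log|\mathcal A_{v'}|.
$$

\begin{lemma}\label{levels}
The following properties hold for every shift $s$.
\begin{enumerate}
\item[(i)] If $v$ has level $i$, then $q_v\ge2^{-i-2}/(i+1)$.
\item[(ii)] If $v$ is on the path of $s$, then $D_v(s)\ge q_v$. If $s$ gives the rare answer at $v$, then $D_v(s)\ge1$.
\item[(iii)] The sum of $D_v(s)$ over the nodes of level $i$ on the path of $s$ is at most $K2^{-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=2^{-i-2}/(i+1)$. Since $\log(e(i+1))\le i$ for $i\ge4$, Lemma \ref{tech}(i) gives
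$$
h(q)\le q\big(i+2+\log(e(i+1))\big)\le2(i+1)q=2^{-i-1}.
$$
By \eqref{greedy}, $h(q_v)>2^{-i-1}$. As $h$ is increasing on $[0,1/2]$, (i) follows.

The quantity $D_v(s)$ equals $\log(1/q_v)\ge1$ for the rare answer, and $-\log(1-q_v)\ge q_v$ for the other one. This is (ii).

The nodes of level $i$ are consecutive on the path. So the sum in (iii) telescopes, and it is at most the value of $\log|\mathcal A_v|$ at the first of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{levels}, a path has at most
$$
K2^{-i}\cdot2^{i+2}(i+1)=4K(i+1)
$$
nodes of level $i$. Summing over $i\le\log K$, we see that the depth of the greedy tree is at most $4K(1+\log K)^2$.
\end{proof}

\section{The quantum algorithm.}\label{sec:quantum}

We use the upper bound by the general adversary method, due to Reichardt \cite{reichardt} and, for non-Boolean outputs, to Lee, Mittal, Reichardt, \v Spalek and Szegedy \cite{lmrss}. We need the following special case.

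\begin{theorem}[\cite{lmrss}]\label{adversary}
Let $X$ be a finite set and let $\mathcal D\subset\{0,1\}^X$. Suppose that there are real vectors $u_{z,x}$, for $z\in\mathcal D$ and $x\in X$, such that
$$
\sum_{x:\,z_x\ne z'_x}\langle u_{z,x},u_{z',x}\rangle=1\quad\text{for all }z\ne z',
\qquad
\sum_{x\in X}\|u_{z,x}\|^2\le W\quad\text{for all }z .
$$
Then an unknown $z\in\mathcal D$ can be identified, with error probability at most $1/3$, by $O(W)$ quantum queries.
\end{theorem}

The idea of obtaining such vectors from a classical search in which most answers are predictable goes back to Kothari \cite{kothari}. The weighted version for decision trees is developed in \cite{bt}. Roughly, the cost $1/q$ of waiting for a rare answer is replaced by $1/\sqrt q$. Because of Lemma \ref{levels}(i), this makes the sum over levels converge.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $X$ be the set of queries whose answer depends on the shift, and identify $s$ with the string $(f(x+s))_{x\in X}$. Take orthonormal vectors $e_v$ indexed by the internal nodes of the greedy tree. For $v$ on the path of $s$, put $w_v(s)=q_v^{-1/4}$ if $s$ gives the rare answer at $v$, and $w_v(s)=q_v^{1/4}$ otherwise. Define
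$$
u_{s,x}=\sum_{\substack{v\text{ on the path of }s\\ x_v=x}}w_v(s)\,e_v .
$$

For $s\ne s'$, the first sum in Theorem \ref{adversary} is the sum of $w_v(s)w_v(s')$ over the nodes that lie on both paths and at which the two answers differ. There is exactly one such node, the one where the paths separate. It contributes $q_v^{-1/4}q_v^{1/4}=1$.

By Lemma \ref{levels}(ii), $w_v(s)^2\le D_v(s)/\sqrt{q_v}$ for both answers. Using parts (i) and (iii) of the same lemma,
$$
\sum_{x\in X}\|u_{s,x}\|^2=\sum_{v\text{ on the path of }s}w_v(s)^2\le\sum_{i\ge12}K2^{-i}\sqrt{2^{i+2}(i+1)}=O(K).
$$
So Theorem \ref{adversary} applies with $W=O(\log n)$.
\end{proof}

\section{Approximate counting.}\label{sec:counting}

We first note that the top of the greedy tree is a complete binary tree. In the language of learning theory, the translates of any front by $0,\dots,n$ have Littlestone dimension $\Omega(\log n)$.

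\begin{lemma}\label{complete}
There is an absolute constant $c_1>0$ such that, for every front and every $n\ge2$, all the nodes of the greedy tree at depth less than $d=\lceil c_1\log n\rceil$ are internal.
\end{lemma}

\begin{proof}
Define $p_0\in(0,1/2)$ by $h(p_0)=1/(2C_0)$. If $|\mathcal A_v|\ge\sqrt n$, then $v$ is internal, and $q_v\ge p_0$ by \eqref{greedy}. Both children of $v$ then have at least $p_0|\mathcal A_v|$ candidates. Take $c_1=1/(2\log(1/p_0))$. By induction, a node at depth $t<c_1\log n$ has at least $p_0^{\,t}\,n\ge\sqrt n$ candidates.
\end{proof}

The rest is Nayak's argument for random access codes \cite{nayak}, carried out along this tree. Write $\mathsf H$ for the von Neumann entropy. Suppose that a measurement applied to the state $\sigma_a$ returns $a$ with probability at least $2/3$, for $a=0,1$. Then Holevo's bound and Fano's inequality give
\begin{equation}\label{holevo}
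\mathsf H\Big(\frac{\sigma_0+\sigma_1}2\Big)\ge\frac{\mathsf H(\sigma_0)+\mathsf H(\sigma_1)}2+1-h(1/3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{counting}]
Extend $F$ to a front $f$ by zeros on the left and ones on the right. Let $\rho_s$ be the state of the counter after $s$ items, for $0\le s\le n$, and consider the greedy tree for $f$.

A query $x\le0$ always returns $0$, and a query $x\ge M$ always returns $1$. Hence $0<x_v<M$ at every internal node. Feeding $x_v$ further items and then reading the outcome is a measurement. By (b), when it is applied to $\rho_s$ it returns $f(x_v+s)$ with probability at least $2/3$.

Take $d$ from Lemma \ref{complete}. To each node $v$ at depth $d$ attach the state $\rho_s$ for some $s\in\mathcal A_v$. To each node at smaller depth attach the average of the states of its two children. The state of a node $v$ is then a mixture of states $\rho_s$ with $s\in\mathcal A_v$. So at each node of depth less than $d$ the measurement above identifies the child with probability at least $2/3$, and \eqref{holevo} applies.

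By induction, the state at the root has entropy at least $(1-h(1/3))\,d$. This entropy is at most the number of qubits, which proves the theorem with $c=(1-h(1/3))\,c_1$.
\end{proof}

\appendix

\section{Elementary estimates}

\begin{lemma}\label{tech}
\begin{enumerate}
\item[(i)] For $0<q\le1/2$ we have $q\log(1/q)\le h(q)\le q\log(e/q)$, and $h(q)/q$ is decreasing.
\item[(ii)] For $0<p\le1/2$ we have $h(p/32)/(p/32)\le8h(p)/p$.
\item[(iii)] If $V$ is an integer random variable with $\esp|V|\le m$, where $m>0$, then $H(V)\le\log(2e(m+1))$.
\item[(iv)] Let $A$ and $B$ be random bits, and suppose that the less likely value of $A$ has probability $q>0$. If $\pr[B\ne A\mid A=a]\le1/4$ for $a=0,1$, then $I(A;B)\ge q/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in (i) follow from $0\le-(1-q)\ln(1-q)\le q$. The monotonicity follows from the concavity of $h$ and $h(0)=0$.

Since $\log(1/p)\ge1$ and $\log(32e)<7$, part (i) gives
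$$
\frac{h(p/32)}{p/32}\le\log(32e)+\log(1/p)\le8\log(1/p)\le\frac{8h(p)}p\,,
$$
which is (ii).

For (iii), compare the law of $|V|$ with the geometric law $k\mapsto m^k/(m+1)^{k+1}$ on $\{0,1,\dots\}$. Relative entropy is nonnegative, so
$$
H(|V|)\le\log(m+1)+m\log(1+1/m)\le\log(e(m+1)).
$$
The sign of $V$ adds at most one bit.

For (iv) we may assume that $\pr[A=1]=q$. Put $\beta_a=\pr[B=1\mid A=a]$. Then
$$
\beta_1-\pr[B=1]=(1-q)(\beta_1-\beta_0)\ge1/4 .
$$
The mutual information is at least $q$ times the relative entropy of the law of $B$ given $A=1$ with respect to the law of $B$. By Pinsker's inequality, that relative entropy is at least $2(1/4)^2/\ln2>1/6$.
\end{proof}

\end{document}
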